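\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{rem}{Remark}

\setlist[enumerate]{label=(\thethm.\arabic*), itemsep=.5ex}
\setlist[itemize]{leftmargin=*, itemsep=.5ex, label=$\circ$}

\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\HH}{\mathrm H}

\title[The Lipman--Zariski conjecture in low genus: a short proof]{A short proof of the Lipman--Zariski conjecture in low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a normal complex surface singularity of geometric genus at most two is smooth if its tangent sheaf is free.
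This contains Graf's low genus theorem.
One elementary lemma on poles of $1$-forms replaces both the extension theorem of Steenbrink and van Straten and the reduction to log canonical singularities.
The same lemma extends the range $p_g - g - b \le 2$ of Bergner and Graf to $p_g - g - b \le 5$.
\end{abstract}

\maketitle

\section{Introduction}

According to the Lipman--Zariski conjecture, the tangent sheaf $\sT_X$ of a complex variety $X$ should never be free at a singular point.
Work of Lipman~\cite{Lip65}, Becker~\cite{Bec78} and Flenner~\cite{Fle88} reduces the problem to germs of normal surfaces.
The conjecture has been confirmed for log canonical singularities~\cite{Dru14, GK14}.
On the other hand, a recent preprint~\cite{OAI26} announces a counterexample, so some hypothesis on the singularity appears to be indispensable.

The hypothesis considered here is a bound on the geometric genus $p_g = \dim_\C (R^1 f_* \sO_Y)_0$, where $f \colon Y \to X$ is a log resolution of the germ $(X,0)$.
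Graf~\cite[Thm.~1.1]{Gra21} proved the conjecture if $p_g \le 1$, and also if $p_g = 2$ and the exceptional divisor is not a tree of rational curves.
With additional work, Bergner and Graf~\cite{BG20} reached $p_g - g - b \le 2$.
Here $g$ denotes the total genus of the exceptional curves and $b$ the number of independent cycles in their dual graph.
Our main purpose is to give a simple proof of the following statement, which includes both cases of Graf's theorem.

\begin{thm}[Genus at most two] \label{main}
A normal complex surface germ $(X,0)$ with $p_g \le 2$ and with free tangent sheaf is smooth.
\end{thm}

The proof rests on one observation, Lemma~\ref{key}.
If a $1$-form from $X \setminus \{0\}$ acquires poles on $Y$, then there is a curve in its polar divisor along which differentiation makes the pole worse and on which all vector fields vanish.

\begin{rem}
The proofs in~\cite{Gra21, BG20} depend on the extension theorem~\cite[Cor.~1.4]{SvS85}, which comes from Steenbrink's vanishing theorem.
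They also use the duality formula for $p_g$ and Grauert--Riemenschneider vanishing, and they end with a simple elliptic singularity that has to be excluded separately.
None of these steps occurs below, and there is no case distinction according to the genus or the shape of the exceptional divisor.
Everything that we quote is collected in Section~\ref{facts}.
\end{rem}

Some more linear algebra yields a bound which, to our knowledge, is new.
It is not needed for Theorem~\ref{main}.

\begin{thm}[A larger range] \label{five}
A normal complex surface germ $(X,0)$ with $p_g - g - b \le 5$ and with free tangent sheaf is smooth.
\end{thm}

\subsection*{Sources of the argument}

Pairing extended $1$-forms with lifted vector fields goes back to~\cite[(1.6)]{SvS85}.
The idea of finding a form that extends by a dimension count on exterior derivatives is Graf's~\cite{Gra21}.
The normalization of the basis and the auxiliary form $h\beta$ at the end of Section~\ref{sec main} appear in~\cite{BG20}.

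The closest precedent for Lemma~\ref{key} is due to Corr\^ea~\cite[Thm.~A]{Cor26}.
He shows that at a singular point, any member of a basis of $\sT_X$ defines a foliation generically transverse to some exceptional curve.
The first half of our proof of the lemma is essentially his argument, written for $1$-forms and confined to the polar divisor.
Its residue step is older; see Wahl~\cite[Lemma~1.3]{Wah85} and also~\cite{GK14}.
What we add is that such a curve, once found inside the polar divisor, is enough for the whole low genus theorem and for Theorem~\ref{five}.

\section{Notation and basic facts} \label{facts}

Throughout, $(X,0)$ is a normal complex surface germ which is \emph{not} smooth, with local ring $(R, \fm)$.
Sheaves on $X$ are identified with their stalks at $0$, and $X$ is shrunk whenever necessary.
We write $\Omega_X^{[1]}$ and $\omega_X$ for the $R$-modules of holomorphic $1$-forms and $2$-forms on $X \setminus \{0\}$.

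\begin{fct}[Lifting vector fields, {\cite[Thm.~3.45]{Kol07}, \cite[Thm.~4.2]{GK14}}] \label{lift}
There is a resolution $f \colon Y \to X$, isomorphic over $X \setminus \{0\}$, such that $E = f^{-1}(0)_{\mathrm{red}}$ is a simple normal crossing divisor and every vector field on $X$ lifts to a holomorphic vector field on $Y$.
\end{fct}

We fix such a resolution, for instance the minimal good one, and identify $Y \setminus E$ with $X \setminus \{0\}$.
By normality, $E$ is connected and every holomorphic function on $Y \setminus E$ belongs to $R$.
Such a function is therefore holomorphic on $Y$, and it lies in $\fm$ as soon as it vanishes at one point of $E$.

\begin{fct}[Negativity, {\cite[Thm.~III.2.1]{BHPV04}}] \label{neg}
The intersection matrix of the components of $E$ is negative definite.
\end{fct}

In particular, a holomorphic vector field on $Y$ is tangent to each component $C$ of $E$, because its normal part is a section of a line bundle of degree $C^2 < 0$.

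\begin{fct}[Cycles] \label{rr}
Let $Z > 0$ be a divisor supported on $E$. Then
\[ \chi(\sO_Z) = -\tfrac12 \, Z \cdot (Z + K_Y) \qquad \text{and} \qquad h^1(\sO_Z) \le p_g. \]
\end{fct}

The equality is the genus formula~\cite[Sec.~II.11]{BHPV04}.
The inequality holds because the fibres of $f$ have dimension at most one, so that $R^1 f_*$ is right exact on coherent sheaves.

\begin{fct}[Degree of a line bundle, {\cite[Prop.~12]{Ati57}}] \label{deg}
For a compact Riemann surface $C$, there is an isomorphism $\HH^1(C, \Omega^1_C) \cong \C$ with the following property.
If a line bundle has transition functions $u_{\mu\nu}$, then the class of the cocycle $\dd \log u_{\mu\nu}$ corresponds to its degree.
\end{fct}

Finally, let $F = \sum C_i \le E$ be a reduced divisor.
As usual, $\Omega^1_Y(\log F)$ is the locally free sheaf generated by $\Omega^1_Y$ and the forms $\dd \log x_i$, where $x_i$ is a local equation of $C_i$.
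Restricting the coefficient of $\dd \log x_i$ to $C_i$ defines the residue map $\Omega^1_Y(\log F) \to \bigoplus \sO_{C_i}$, whose kernel is $\Omega^1_Y$.

\section{Proof of Theorem~\ref{main}} \label{sec main}

The lemma makes no assumption on $\sT_X$ or on the genus.

\begin{lem}[A distinguished polar curve] \label{key}
Let $\gamma$ be a meromorphic $1$-form on $Y$ whose polar divisor $P$ is nonzero and supported on $E$.
Then $P$ has a component $C$ such that
\begin{enumerate}
\item \label{worse} along $C$, the form $\dd\gamma$ has a pole of strictly higher order than $\gamma$, and
\item \label{vanish} every holomorphic vector field on $Y$ vanishes identically on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a component of $P$, of multiplicity $n \ge 1$.
At a point of $C$ where $E$ is smooth, choose coordinates with $C = \{ x = 0 \}$ and write
\[ \gamma = x^{-n} (s \, \dd x + t \, \dd y), \]
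where $s$ and $t$ are holomorphic germs, not both divisible by $x$.
We first show that $x \nmid t$ for some choice of $C$, point and coordinates.

Suppose not, and put $F = P_{\mathrm{red}} = \sum C_i$ and $B = P - F$.
In each of the above charts we then have
\[ \gamma = x^{-(n-1)} \Big( s \, \frac{\dd x}{x} + \frac tx \, \dd y \Big), \qquad x \mid t, \quad x \nmid s. \]
So $\gamma$ is a section of the locally free sheaf $\Omega^1_Y(\log F) \otimes \sO_Y(B)$ away from the double points of $E$, and hence everywhere.
Its residue along each $C_i$ is a nonzero section $r_i$ of $\sO_Y(B)|_{C_i}$, which gives $B \cdot C_i \ge 0$.
Since $B$ is effective and supported on $F$, we get $B^2 \ge 0$.
Thus $B = 0$ by Fact~\ref{neg}, and the $r_i$ are nonzero constants.

Now take equations $x_{i\mu}$ for the $C_i$ on an open cover $(U_\mu)$ of $Y$.
The form $\gamma - \sum_i r_i \, \dd \log x_{i\mu}$ has no residues, so it is holomorphic on $U_\mu$.
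Hence the $\Omega^1_Y$-valued cocycle $\sum_i r_i \, \dd \log (x_{i\mu} / x_{i\nu})$ is a coboundary.
Pulling it back to $C_j$ and applying Fact~\ref{deg}, we find $\sum_i r_i \, (C_i \cdot C_j) = 0$ for all $j$.
This contradicts Fact~\ref{neg}.

We may therefore fix $C$ and a chart with $x \nmid t$.
Then~\ref{worse} can be read off from
\[ \dd\gamma = x^{-n-1} \big( -n t + x \, (\partial_x t - \partial_y s) \big) \, \dd x \wedge \dd y. \]
For~\ref{vanish}, let $\xi$ be a holomorphic vector field on $Y$, locally $\xi = \xi_1 \partial_x + \xi_2 \partial_y$.
It is tangent to $C$, so $x \mid \xi_1$.
The function $\gamma(\xi)$ is holomorphic on $Y \setminus E$ and hence on $Y$.
Thus $x$ divides $x^n \gamma(\xi) - s \xi_1 = t \xi_2$, and so $x \mid \xi_2$.
This shows that $\xi$ vanishes on an open subset of $C$, and therefore on all of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
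Suppose that $(X,0)$ is singular and that $\sT_X$ has a basis $v, w$.
Lift both fields to $Y$.
They are linearly independent off $E$ and tangent to $E$, so the zero divisor $Z$ of $v \wedge w$ has support exactly $E$.
The dual frame $\alpha, \beta$ consists of meromorphic $1$-forms on $Y$, holomorphic off $E$, and $\sigma = \alpha \wedge \beta$ has divisor $-Z$.
By normality, $\Omega_X^{[1]} = R\alpha \oplus R\beta$ and $\omega_X = R\sigma$.

\begin{clm} \label{count}
The quotient $\omega_X / f_* \omega_Y$ has dimension at most $p_g$.
\end{clm}

\begin{proof}
It embeds into $\HH^0(Z, \sO_Z)$ via $\varphi\sigma \mapsto \varphi|_Z$.
As $K_Y \sim -Z$, Fact~\ref{rr} gives $h^0(\sO_Z) = h^1(\sO_Z) \le p_g$.
\end{proof}

\begin{clm} \label{in m}
If $\gamma = \varphi\alpha + \psi\beta$ is holomorphic on $Y$, then $\varphi, \psi \in \fm$.
\end{clm}

\begin{proof}
Since $\sigma$ has poles, so does $\alpha$ or $\beta$.
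By~\ref{vanish}, the fields $v$ and $w$ vanish on some component of $E$.
Then so do $\varphi = \gamma(v)$ and $\psi = \gamma(w)$.
\end{proof}

The linear functional $\gamma \mapsto (\dd\gamma / \sigma)(0)$ on $\C\alpha \oplus \C\beta$ has a nonzero kernel.
After a constant change of basis, we thus have
\[ \dd\alpha = h\sigma = \alpha \wedge h\beta \qquad \text{with } h \in \fm. \]
By Claim~\ref{count} and the hypothesis $p_g \le 2$, there are constants $c_1, c_2, c_3$, not all zero, such that the exterior derivative of
\[ \gamma = c_1 \alpha + c_2 \beta + c_3 \, h\beta \]
is holomorphic on $Y$.
By~\ref{worse}, $\gamma$ itself is holomorphic on $Y$.
Claim~\ref{in m} forces $c_1 = c_2 = 0$, so $h\beta$ is holomorphic on $Y$.
But then the poles of $\dd\alpha = \alpha \wedge h\beta$ are no worse than those of $\alpha$.
By~\ref{worse} again, $\alpha$ is holomorphic on $Y$.
This contradicts Claim~\ref{in m}.
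\end{proof}

\section{Proof of Theorem~\ref{five}}

Suppose again that $(X,0)$ is singular and $\sT_X$ is free.
We keep the notation $Z, \alpha, \beta, \sigma$, and note that Claim~\ref{in m} was proved without any assumption on the genus.
Consider the $R$-modules
\[ Q = \Omega_X^{[1]} \big/ f_* \Omega^1_Y \qquad \text{and} \qquad M = \omega_X \big/ f_* \omega_Y(E). \]
The module $M$ is generated by $\sigma$, whereas $\dim Q / \fm Q = 2$ by Claim~\ref{in m}.
By~\ref{worse}, the $\C$-linear map $\dd \colon Q \to M$ is injective.
(This recovers the surface case of~\cite[Cor.~1.4]{SvS85}.)
In particular, $M \ne 0$.

The first claim is known, even with equality~\cite{BG20}.
We include a direct argument.

\begin{clm} \label{dim M}
We have $\dim M \le p_g - g - b$.
\end{clm}

\begin{proof}
Put $D = Z - E \ge 0$.
The map $\varphi\sigma \mapsto \varphi|_D$ embeds $M$ into $\HH^0(D, \sO_D)$, so $D \ne 0$.
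The dualizing sheaf of $D$ is $\sO_D(K_Y + D) \cong \sO_D(-E)$.
Serre duality on $D$~\cite[Sec.~II.6]{BHPV04} thus gives $h^0(\sO_D) = h^1(\sO_D(-E))$.
In the exact sequence
\[ 0 \longrightarrow \sO_D(-E) \longrightarrow \sO_Z \longrightarrow \sO_E \longrightarrow 0, \]
the restriction map is onto on global sections, since $\HH^0(E, \sO_E) = \C$.
Hence
\[ \dim M \le h^1(\sO_Z) - h^1(\sO_E) \le p_g - h^1(\sO_E). \]
Finally, if $E$ has $k$ components and $l$ double points, then passing to its normalization gives $\chi(\sO_E) = k - g - l$.
So $h^1(\sO_E) = g + (l - k + 1) = g + b$.
\end{proof}

\begin{clm} \label{no unit}
For every $\gamma \in \Omega_X^{[1]}$ we have $\dd\gamma \in \fm\sigma$.
\end{clm}

\begin{proof}
Otherwise the class of $\dd\gamma$ generates $M$.
If $0 \ne \varphi \in R$ and $\varphi\gamma$ is holomorphic on $Y$, then
\[ \varphi \, \dd\gamma = \dd(\varphi\gamma) - \frac{\dd\varphi}{\varphi} \wedge \varphi\gamma \]
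has at most simple poles along $E$.
So the annihilator of the class $[\gamma] \in Q$ also annihilates the cyclic module $M$.
It follows that $\dim R[\gamma] \ge \dim M \ge \dim Q$.
These dimensions are finite by Claim~\ref{dim M}, hence $Q = R[\gamma]$.
This is impossible, as $\dim Q / \fm Q = 2$.
\end{proof}

\begin{clm} \label{three}
We have $\dim \fm Q \ge 3$.
\end{clm}

\begin{proof}
Let $W = \C\alpha \oplus \C\beta$.
For $A \in \operatorname{End}(W)$, write $\dd(A\alpha) = \varphi\sigma$ and $\dd(A\beta) = \psi\sigma$, and set $\eta_A = \varphi\beta - \psi\alpha$.
Then
\[ \dd(A\gamma) = \gamma \wedge \eta_A \qquad \text{for all } \gamma \in W. \]
By Claim~\ref{no unit} we have $\varphi, \psi \in \fm$, so $A \mapsto [\eta_A]$ is a linear map $\operatorname{End}(W) \to \fm Q$.
It suffices to show that its kernel has dimension at most one.

Let $A$ be in the kernel, so that $\eta_A$ is holomorphic on $Y$.
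Suppose that $A$ has an eigenvector $\gamma$ with eigenvalue $\lambda \ne 0$.
Then $\dd\gamma = \lambda^{-1} \gamma \wedge \eta_A$, so $\gamma$ is holomorphic on $Y$ by~\ref{worse}, contrary to Claim~\ref{in m}.
The kernel therefore consists of nilpotent endomorphisms.
It is thus an isotropic subspace for the nondegenerate quadratic form $\det$ on the three-dimensional space $\mathfrak{sl}(W)$, and such a subspace has dimension at most one.
\end{proof}

By Claim~\ref{no unit}, the injection $\dd$ maps $Q$ into $\fm M$, which has codimension one in $M$.
Together with Claims~\ref{dim M} and~\ref{three}, this gives
\[ p_g - g - b \;\ge\; \dim M \;\ge\; 1 + \dim Q / \fm Q + \dim \fm Q \;\ge\; 1 + 2 + 3 = 6, \]
which proves Theorem~\ref{five}. \qed

\end{document}
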